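\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\del}{\backslash}
\newcommand{\BL}{\overline{BL}}

\title[Graphic or bicircular lift matroids]{A short proof of the excluded-minor bound for matroids that are graphic or bicircular lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bicircular lift matroid of a graph has as its independent sets the edge sets containing at most one cycle. Chen proved that the matroids that are graphic or bicircular lift form a class with finitely many excluded minors, each of rank at most $11$ and with at most $224$ elements. We give a short proof, which lowers these bounds to $7$ and $61$. The rank bound is sharp. We also show that exactly two excluded minors fail to be $3$-connected. One of the two is missing from the original statement.
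\end{abstract}

\maketitle

\section{Introduction}

Our matroid terminology is that of Oxley \cite{Oxley}, and graphs may have loops and parallel edges. The {\sl bicircular lift matroid} $L(G)$ of a graph $G$ is the matroid on $E(G)$ in which a set is independent when it contains at most one cycle of $G$. It is one of Zaslavsky's lift matroids \cite{Zas}. Write $BL$ for the class of bicircular lift matroids, and $\BL$ for the union of $BL$ with the class of graphic matroids. The class $\BL$ is minor-closed, and Pivotto \cite{Pivotto} proposed the following.

\begin{conj}
There are only finitely many excluded minors for $\BL$.
\end{conj}

The conjecture was settled by Chen \cite{Chen}. Theorem 1.2 of that paper states that every excluded minor other than
\[
P:=U_{2,4}\oplus U_{0,1}
\]
is $3$-connected, has rank at most $11$, and has at most $224$ elements. This statement needs one correction. Let $Q$ be the six-element matroid obtained from $U_{2,4}$ by replacing two of its elements with parallel pairs. Then $Q$ is connected and not $3$-connected, yet it is an excluded minor (Lemma \ref{PQ}). We prove that $Q$ is the only omission, and we improve both bounds.

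\begin{thm}\label{main}
Let $M$ be an excluded minor for $\BL$. Then
\begin{itemize}
\item either $M$ is isomorphic to $P$ or $Q$, or
\item $M$ is $3$-connected with $r(M)\leq 7$ and $|E(M)|\leq 61$.
\end{itemize}
There is exactly one excluded minor of rank $7$, the dual of the rank-$3$ Desargues configuration.
\end{thm}

Most of the work in \cite{Chen} goes into the rank bound. There, two elements are found with the Splitter Theorem, and graphs representing their deletions are made to agree by an analysis of Whitney switchings. Two changes remove this work. First, we contract instead of deleting. Contraction preserves cosimplicity, and this is all the connectivity that the argument needs. Second, we glue binary matroids instead of graphs, which amounts to adding two vector spaces. Apart from textbook facts, the proof uses only Tutte's excluded-minor theorems for binary and graphic matroids.

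Several ingredients have earlier sources. Building a candidate representation from two single-element minors is a standard method, used for instance in \cite{GGK} and in \cite{Chen}. DeVos, Funk, Goddyn and Royle \cite{DFGR} applied it with contractions to bicircular matroids. Our treatment of $2$-sums, in which the basepoint becomes a loop of a graph, is close to those in \cite{Chen} and \cite{DFGR}. Lemma \ref{unique} is a binary version of a theorem of Chen and Gao \cite[Corollary 1.3]{CG}, and we prove it by a degree count in place of their case analysis. Lemma \ref{line} and the count that follows it adapt Chen's argument \cite[Lemma 5.10]{Chen}; Funk and Mayhew \cite{FM} also bound the size of excluded minors through their long lines. No result of these papers is assumed.

From now on, $M$ denotes an excluded minor for $\BL$. Section 2 collects the properties of lifts that we need. Sections 3 and 4 show that $P$ and $Q$ are the only excluded minors that are not $3$-connected. Section 5 bounds the rank and the size.

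\section{Preliminaries}

A {\sl link} of a graph is an edge that is not a loop. Identifying vertices in different components of $G$ changes neither $M(G)$ nor $L(G)$, so we take all graphs to be connected. A {\sl point} of a matroid is a rank-one flat. A matroid is {\sl cosimple} if all its cocircuits have at least three elements. Every contraction of a cosimple matroid is cosimple.

The {\sl free lift} (or Higgs lift \cite{Higgs}) of a matroid $N$ is the matroid $L(N)$ on $E(N)$ with rank function
\[
r_{L(N)}(X)=\min\{|X|,\ r_N(X)+1\}.
\]
Thus $L(G)=L(M(G))$. The matroid $L(N)$ has no loops, and its parallel pairs are exactly the pairs of loops of $N$.

\begin{lem}\label{basic}
Let $N$ be a matroid and $X\subseteq E(N)$.
\begin{itemize}
\item[(1)] $L(N)\del X=L(N\del X)$.
\item[(2)] If $X$ is independent in $N$, then $L(N)/X=L(N/X)$. Otherwise $L(N)/X=N/X$.
\item[(3)] If $X$ is dependent in $L(N)$, then $r_{L(N)}(X)=r_N(X)+1$, and $X$ has the same closure in $L(N)$ as in $N$.
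\end{itemize}
\end{lem}

\begin{proof}
Part (1) is immediate. If $X$ is independent in $N$, then $r_{L(N)}(X)=|X|=r_N(X)$, and the first half of (2) follows from the rank formula. If $X$ is dependent in $N$, then $r_{L(N)}(Y)=r_N(Y)+1$ for every $Y\supseteq X$. This gives the second half of (2). It also gives (3), since a dependent set of $L(N)$ is dependent in $N$.
\end{proof}

By (1) and (2), $\BL$ is minor-closed. By (3), if $L(N)$ has a circuit, then $r(L(N))=r(N)+1$; for a graph $G$ this reads $r(L(G))=|V(G)|$. This applies to every non-empty cosimple free lift.

Let $\mathcal T=\{F_7,F_7^*,M^*(K_{3,3}),M^*(K_5)\}$. These four matroids are binary and $3$-connected. Their ranks are $3,4,4,6$, and each has at most ten elements.

\begin{thm}[Tutte; see {\cite[Theorems 6.5.4 and 10.3.1]{Oxley}}]\label{Tutte}
A matroid is binary if and only if it has no $U_{2,4}$-minor. A binary matroid is graphic if and only if it has no minor in $\mathcal T$.
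\end{thm}

\begin{lem}\label{nonbinary}
If $L(N)$ is cosimple and has rank at least $2$, then it is non-binary.
\end{lem}

\begin{proof}
After contracting an independent set of $N$ of size $r(N)-1$, we may assume that $L(N)$ has rank $2$. At most one point of $L(N)$ has more than one element. The complement of a largest point is a cocircuit, so it contains at least three more points. Hence $L(N)$ has a $U_{2,4}$-restriction.
\end{proof}

\begin{cor}\label{binary}
Every binary matroid in $\BL$ is graphic, and every binary excluded minor for $\BL$ belongs to $\mathcal T$.
\end{cor}

\begin{proof}
By Lemma \ref{nonbinary}, no member of $\mathcal T$ is in $\BL$. Apply Theorem \ref{Tutte}.
\end{proof}

We identify sets with their incidence vectors over $GF(2)$. The {\sl cocycle space} $W(N)$ of a binary matroid $N$ is the row space of a binary matrix representing $N$. It has dimension $r(N)$, and $N\mapsto W(N)$ is a bijection between the binary matroids on a set $E$ and the subspaces of $GF(2)^E$. The space $W(N/X)$ consists of the members of $W(N)$ disjoint from $X$.

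\begin{lem}\label{unique}
Let $G$ be a graph and $N$ a binary matroid with $L(N)=L(G)$. If $L(G)$ is cosimple and has rank at least $5$, then $N=M(G)$.
\end{lem}

\begin{proof}
Set $n:=|V(G)|=r(L(G))$. For a vertex $v$, let $\delta(v)$ be the set of links at $v$, and let $X_v:=E(G)-\delta(v)$. The set $X_v$ has rank at most $n-2$ in $M(G)$, and so at most $n-1$ in $L(G)$. Hence $\delta(v)$ contains a cocircuit of $L(G)$, and $|\delta(v)|\geq3$.

Suppose that $X_u$ and $X_v$ are both independent in $L(G)$ for distinct vertices $u,v$. A link with $k$ ends outside $\{u,v\}$ lies in exactly $k$ of these two sets. Therefore
\[
3(n-2)\leq\sum_{w\neq u,v}|\delta(w)|\leq |X_u|+|X_v|\leq 2(n-1),
\]
contrary to $n\geq5$.

So $X_v$ is dependent in $L(G)$ for at least $n-1$ vertices $v$. For each of them, Lemma \ref{basic}(2) gives $N/X_v=L(G)/X_v=M(G)/X_v$. Since $\delta(v)\in W(M(G)/X_v)$, it follows that $\delta(v)\in W(N)$. Any $n-1$ of the sets $\delta(v)$ span $W(M(G))$, so $W(M(G))\subseteq W(N)$. Both spaces have dimension $n-1$, so they are equal.
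\end{proof}

Lemmas \ref{nonbinary} and \ref{unique} together give the following.

\begin{cor}\label{lift}
Let $N$ be a binary matroid such that $L(N)$ is cosimple and has rank at least $5$. If $L(N)\in\BL$, then $N$ is graphic.
\end{cor}

\section{The Non-connected Case}

In this section we show that $P$ is the only disconnected excluded minor. The three lemmas are used again later.

\begin{lem}\label{cosimple}
$M$ is cosimple.
\end{lem}

\begin{proof}
Suppose that $e$ lies in a cocircuit of size at most two, and write $M/e$ as $M(G)$ or $L(G)$. If $e$ is a coloop, add it to $G$ as a pendant edge. If $\{e,f\}$ is a cocircuit, subdivide the edge $f$ of $G$ into two edges $e$ and $f$. The first operation leaves the circuits unchanged, and the second adds $e$ to exactly those circuits that contain $f$. In each case we obtain the circuits of $M$, so $M\in\BL$, a contradiction.
\end{proof}

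\begin{lem}\label{PQ}
$P$ and $Q$ are excluded minors for $\BL$.
\end{lem}

\begin{proof}
Both are non-binary, so neither is graphic. A bicircular lift matroid has no loops and at most one non-trivial parallel class, so neither is in $BL$. A proper minor of $P$ or $Q$ with at most three points is graphic. Any other proper minor is $U_{2,4}$ with at most one element replaced by a parallel pair. This is $L(G)$, where $G$ consists of three parallel links and one or two loops.
\end{proof}

\begin{lem}\label{dependent}
If $M\not\cong P$, then $M/X$ is graphic for every dependent set $X$ of $M$.
\end{lem}

\begin{proof}
Take a circuit $C\subseteq X$ and an element $x\in C$. Then $M/(C-x)$ is the direct sum of $M/C$ and a loop. Since $M$ has no $P$-minor by Lemma \ref{PQ}, the matroid $M/C$ is binary. So $M/X$ is a binary member of $\BL$, and Corollary \ref{binary} applies.
\end{proof}

\begin{thm}\label{one}
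If $M$ is not connected, then $M\cong P$.
\end{thm}

\begin{proof}
By Corollary \ref{binary}, $M$ is non-binary. So $M=M_1\oplus M_2$ with $M_1$ non-binary and $M_2$ non-empty. The set $E(M_2)$ is dependent, because $M$ has no coloops. As $M/E(M_2)=M_1$ is not graphic, Lemma \ref{dependent} gives $M\cong P$.
\end{proof}

\section{The $2$-connected Case}

In this section we show that $Q$ is the only connected excluded minor with a $2$-separation.

\begin{lem}\label{tip}
Let $p$ be a non-loop element of a matroid $K$. If $K/p$ is graphic and every circuit of $K$ spans $p$, then $K\in BL$.
\end{lem}

\begin{proof}
Take a graph representing $K/p$, and add $p$ as a loop to obtain $G$. Every dependent set of $K$ spans $p$. So for all $X\subseteq E(K)$,
\[
r_K(X)=\min\{|X|,\ r_K(X\cup p)\}=\min\{|X|,\ r_{M(G)}(X)+1\}.
\]
That is, $K=L(G)$.
\end{proof}

We recall some facts about $2$-sums \cite[Sections 7.1 and 8.3]{Oxley}. If $M$ is connected and $(X,Y)$ is a $2$-separation, then $M=M_1\oplus_2M_2$, where $E(M_1)=X\cup p$ and $E(M_2)=Y\cup p$. The basepoint $p$ is neither a loop nor a coloop of either part, and each part is isomorphic to a proper minor of $M$. If both parts are binary, then so is $M$. Moreover $M=K\del p$, where $K$ is the parallel connection of $M_1$ and $M_2$, and
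\[
M/Y=M_1/p,\qquad M/X=M_2/p,\qquad K/p=(M_1/p)\oplus(M_2/p).
\]
Every circuit of $K$ meeting both $X$ and $Y$ spans $p$. Finally, if $Z\subseteq Y$ does not span $p$, then $M/Z=M_1\oplus_2(M_2/Z)$, which has an $M_1$-minor.

\begin{thm}\label{two}
If $M$ is connected but not $3$-connected, then $M\cong Q$.
\end{thm}

\begin{proof}
By Corollary \ref{binary}, $M$ is non-binary. Choose a $2$-separation $(X,Y)$, taking $Y$ to be a parallel pair if $M$ has one, and use the notation above. We may assume that $M_1$ is non-binary. No relabelling is needed when $Y$ is a parallel pair, since then $M_2\cong U_{1,3}$.

We have $r(X)+r^*(X)-|X|=1$, and $r^*(X)\geq2$ by Lemma \ref{cosimple}. So $X$ is dependent, and likewise $Y$ is dependent. By Lemma \ref{dependent}, $M/X$ and $M/Y$ are graphic, and hence so is $K/p$. But $K\notin BL$, as $M=K\del p$. By Lemma \ref{tip}, some circuit $C$ of $K$ does not span $p$. This circuit lies in $X$ or in $Y$. If $C\subseteq Y$, then $M/C$ has an $M_1$-minor, contrary to Lemma \ref{dependent}. So $C\subseteq X$.

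Since $M_1$ is a non-binary member of $\BL$, we can write $M_1=L(G)$. By Lemma \ref{basic}(3), $C$ spans every loop of $G$, so $p$ is a link. Thus $L(G/p)=M_1/p=M/Y$. This matroid is cosimple and graphic, so it has rank at most $1$ by Lemma \ref{nonbinary}. Hence $M_1$ has rank $2$ and at least four points. As $C$ does not span $p$, it is a parallel pair.

By our choice, $Y$ is then a parallel pair too, and $M$ arises from $M_1$ by replacing $p$ with $Y$. So $M$ has rank $2$ and at least four points, and $C$ and $Y$ lie in different points. Therefore $M$ has a $Q$-restriction, and $M\cong Q$ by Lemma \ref{PQ}.
\end{proof}

\section{The $3$-connected Case}

We first bound the rank and then the size. Recall that all contractions of $M$ are cosimple, by Lemma \ref{cosimple}.

\begin{lem}\label{glue}
If $r(M)\geq7$, then $M=L(N)$ for some binary matroid $N$.
\end{lem}

\begin{proof}
By Corollary \ref{binary}, $M$ is non-binary. So there is an independent set $I$ of size $r(M)-2$ such that $M/I$ has a $U_{2,4}$-restriction. Choose distinct $a,b\in I$. Then $M/\{a,b\}$ is non-binary, and so there are graphic matroids $N_a,N_b$ with $M/a=L(N_a)$ and $M/b=L(N_b)$. By Lemma \ref{basic}(2), $b$ is not a loop of $N_a$, the element $a$ is not a loop of $N_b$, and
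\[
L(N_a/b)=M/\{a,b\}=L(N_b/a).
\]
This matroid has rank at least $5$, so $N_a/b=N_b/a$ by Lemma \ref{unique}. Call this common contraction $N_0$.

The space $W(N_a)$ is spanned by $W(N_0)$ and one set $S_b$, which contains $b$ but not $a$. Similarly, $W(N_b)$ is spanned by $W(N_0)$ and one set $S_a$, which contains $a$ but not $b$. Let $N$ be the binary matroid on $E(M)$ whose cocycle space is spanned by $W(N_0)$, $S_a$ and $S_b$. No member of $W(N_0)$ contains $a$ or $b$. Hence $N/a=N_a$ and $N/b=N_b$, the set $\{a,b\}$ is independent in $N$, and $N/\{a,b\}=N_0$.

\medskip
\noindent{\bf Claim.} {\sl If $e$ is a non-loop element of $N_0$, then $M/e=L(N)/e$.}

\begin{proof}[Subproof]
The set $\{a,b,e\}$ is independent in $N$. Also $M/\{a,b,e\}=L(N_0/e)$ is non-binary by Lemma \ref{nonbinary}. So $M/e=L(N_e)$ for a graphic matroid $N_e$, and $\{a,b\}$ is independent in $N_e$ by Lemma \ref{basic}(2). For each $x\in\{a,b\}$ we have
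\[
L(N_e/x)=M/\{e,x\}=L(N_x)/e=L(N/\{e,x\}),
\]
so $N_e/x=N/\{e,x\}$ by Lemma \ref{unique}. Since $\{a,b\}$ is independent in both $N_e$ and $N/e$, the spaces $W(N_e/a)$ and $W(N_e/b)$ are distinct subspaces of codimension one in each of $W(N_e)$ and $W(N/e)$. So $W(N_e)$ and $W(N/e)$ both equal their sum. Hence $N_e=N/e$, and $M/e=L(N/e)=L(N)/e$.
\end{proof}

Let $Z$ consist of $a$, $b$ and the loops of $N_0$. In each of $M$ and $L(N)$, the set $\{a,b\}$ is independent and contracting it gives $L(N_0)$. So both matroids have rank $r(M)\geq7$, and $Z$ has rank at most $3$ in both. Thus any basis $B$ of one of them has an element $e\notin Z$, and $e$ is a loop of neither. By the Claim, $B-e$ is a basis of their common contraction by $e$, so $B$ is a basis of the other. Hence $M=L(N)$.
\end{proof}

The dual of $L(M^*(K_5))$ is the truncation of $M(K_5)$ to rank $3$, which is the Desargues configuration. In particular, $L(M^*(K_5))$ is cosimple, with rank $7$ and ten elements.

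\begin{lem}\label{rank}
Up to isomorphism, $L(M^*(K_5))$ is the unique excluded minor for $\BL$ of rank at least $7$.
\end{lem}

\begin{proof}
By Corollary \ref{lift}, $L(M^*(K_5))\notin\BL$. As $M^*(K_5)$ is loopless and its proper minors are graphic, Lemma \ref{basic} shows that $L(M^*(K_5))$ is an excluded minor.

Now let $r(M)\geq7$, and write $M=L(N)$ as in Lemma \ref{glue}. Then $N$ is binary and non-graphic, and $r(N)\geq6$. For each non-loop $e$ of $N$ we have $L(N/e)=M/e\in\BL$, so $N/e$ is graphic by Corollary \ref{lift}. The minor of $N$ in $\mathcal T$ given by Theorem \ref{Tutte} must therefore be a spanning restriction. Having rank at least $6$, it is $M^*(K_5)$. So $M$ has an $L(M^*(K_5))$-restriction, and this restriction is all of $M$.
\end{proof}

\begin{lem}\label{line}
No restriction of $M$ is isomorphic to $U_{2,5}$.
\end{lem}

\begin{proof}
Suppose that $M|X\cong U_{2,5}$. For each $e\in X$, the matroid $M\del e$ is non-binary, so $M\del e=L(G_e)$ for some graph $G_e$. By Lemma \ref{basic}(3), $X-e$ has rank one in $M(G_e)$. Hence $X-e$ contains a link of $G_e$, and any such link spans $X-e$ in $M(G_e)$.

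Fix $e\in X$ and a link $x\in X-e$ of $G_e$. Every circuit $C$ of $M$ containing $x$ spans $X$. Indeed, if $e\in C$, then $C$ contains two elements of $X$, and if $e\notin C$, then $C$ spans $X-e$ by Lemma \ref{basic}(3).

Obtain $G$ from $G_x$ by adding $x$ in parallel with a link in $X-x$. By Lemma \ref{basic}(3) again, every circuit of $L(G)$ containing $x$ spans $X$, and $X-x$ spans $x$ in $L(G)$. So in each of $M$ and $L(G)$, a subset of $E(M)-x$ spans $x$ if and only if it spans $X-x$. Since $M\del x=L(G)\del x$, it follows that $M=L(G)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{one} and \ref{two}, an excluded minor other than $P$ and $Q$ is $3$-connected. Lemma \ref{rank} gives the rank bound and identifies the excluded minor of rank $7$, which has ten elements. It remains to bound $|E(M)|$ when $M$ is $3$-connected and $r(M)\leq6$. Since $M$ is non-graphic, it has at least four elements, and so it is simple.

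Let $f\in E(M)$. If $M\del f$ is graphic, then $|E(M)|\leq\binom72+1=22$. Otherwise $M\del f=L(G)$ with $2\leq|V(G)|\leq6$. For any two vertices of $G$, the edges with all their ends among these two vertices form a set of rank at most $2$ in $M$. By Lemma \ref{line}, this set has at most four elements. Every edge of $G$ lies in such a set, so
\[
|E(M)|\leq4\binom62+1=61.\qedhere
\]
\end{proof}

\end{document}
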